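\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage[a4paper,nohead,twoside]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false,breaklinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\wt}{\langle y\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{General Relativity, Time Loops, and Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The G\"odel universe is a solution of Einstein's equations on $\R^4$ which is geodesically complete and has a closed timelike curve through every point. It is also highly symmetric. In solutions of Taub-NUT type, the loss of determinism is known to force a symmetry. Is the same true of G\"odel's more drastic loss of causality? Does his solution represent any sizeable class of spacetimes?

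We show that no symmetry is forced, and that the class is large. For the vacuum equations with negative cosmological constant, we find an open set of analytic data on a timelike hypersurface, every member of which generates a complete solution on $\R^4$ with closed timelike curves through every point. The generic member has no Killing field, even locally, and the family has the full local freedom of the gravitational field. We also show that the G\"odel universe itself has an infinite dimensional family of arbitrarily small dust deformations which keep these global properties and admit no global Killing field.
\end{abstract}

\section{Introduction}

Two solutions of Einstein's equations are commonly used to show that general relativity does not guarantee determinism. In the Taub-NUT spacetime, prediction works up to a Cauchy horizon and fails beyond it. In the G\"odel spacetime \cite{Godel}, it fails everywhere.

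In his essay on time and determinism \cite{Isenberg}, Isenberg asks whether these two solutions are anomalies. He notes that the first belongs to an infinite dimensional family of similar solutions, some with only one Killing field. He leaves open whether the second exemplifies any class of solutions with similar properties. Our purpose is to settle this question.

There are two natural ways to read it. One may ask whether the global properties of the G\"odel universe ever hold for a whole open set of solutions. Or one may ask whether the G\"odel universe itself, with its rotating dust, can shed its symmetry and keep those properties. We prove that the answer to both is yes.

In Section 2 we review earlier work and state two theorems, one for each reading. We construct the vacuum spacetimes in Section 3, and we study their causal structure and their geodesics in Section 4. In Section 5 we solve the constraints, count the solutions, and show that most have no symmetry. We turn to dust in Section 6, and we discuss the meaning and the limits of the results in Section 7.

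\section{The Taub-NUT Class and the G\"odel Class}

A spacetime is \emph{totally vicious} if any point can be joined to any point by a future-directed timelike curve.\footnote{For a connected spacetime it is enough that each point lie on a closed timelike curve, since the open sets $I^+(p)\cap I^-(p)$ then partition the spacetime.} We say that a spacetime belongs to the \emph{G\"odel class} if it is diffeomorphic to $\R^4$, is totally vicious, and has only complete geodesics (timelike, null and spacelike). The first condition excludes time loops made by identifying points. The last excludes examples made by cutting a piece out of a singular solution.

For the Taub-NUT spacetime, the corresponding class is well understood. Moncrief \cite{Moncrief} constructed an infinite dimensional family of analytic vacuum solutions with compact Cauchy horizons. All of them have a Killing field, and this is unavoidable. Work begun by Moncrief and Isenberg \cite{MI} shows that a non-degenerate compact Cauchy horizon in a smooth vacuum spacetime forces a Killing field to exist \cite{PR,RB,GM}.

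Less has been known about the G\"odel class. Petrov's homogeneous vacuum solution has light cones which rotate as one moves through space, and Gibbons and Gielen \cite{GG} proved that it is complete. Wylleman \cite{W1} found inhomogeneous generalizations of the G\"odel metric, all with at least one Killing field. Rotating dust solutions with no symmetry, depending on free functions of one variable, are given in \cite{Stephani,W2}. These are local constructions, and those of \cite{W2} have curvature singularities. Cylinders of G\"odel dust have been matched to symmetric vacuum exteriors \cite{BSM,GS}, and linear perturbations of the G\"odel universe are studied in \cite{BT}. We know of no earlier vacuum or dust solution which has been shown to lie in the G\"odel class and to have no Killing field.

A totally vicious spacetime has no Cauchy surface, so we label solutions by data on a \emph{timelike} hypersurface. Use coordinates $(x,y)\in\R\times\R^3$, and write $g=dx^2+\gamma$, where $\gamma(x)$ is a Lorentz metric on $\R^3$. Let $K=\frac12\gamma^{-1}\del_x\gamma$. By the Gauss, Codazzi and Riccati equations, the vacuum equation $\Ric(g)=-3g$ is equivalent to\footnote{This is the case $\Lambda=-3$. Any other $\Lambda<0$ is reached by rescaling.}
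\begin{gather}
\del_xK+(\tr K)K=\gamma^{-1}\Ric(\gamma)+3I, \label{evol}\\
\Phi_0:=R(\gamma)+6+\tr K^2-(\tr K)^2=0,\qquad
\Phi_j:=\nabla_iK^i{}_j-\del_j\tr K=0. \label{con}
\end{gather}

Our reference solution is
\begin{equation}\label{g0}
g_0=dx^2+a^2S_{ij}\,dy^idy^j,\qquad S=I-2nn^T,\qquad n=(\cos\theta,\sin\theta,0)^T,
\end{equation}
where
\[
a=(\cosh 3x)^{1/3},\qquad \theta=\tfrac1{\sqrt3}\arctan(\sinh 3x).
\]
This metric is not new: locally it belongs to the Lewis family with cosmological constant (see \cite{MS}). To verify it, put $H=a'/a=\tanh3x$ and $J=e_1e_2^T-e_2e_1^T$. Then $K=HI+\theta'J$, and \eqref{evol} and \eqref{con} follow from
\[
H'=3-3H^2,\qquad \theta''=-3H\theta',\qquad \theta'^2=3-3H^2.
\]
The axis $n$ of the light cone turns as $x$ varies, with $\theta\to\pm90^\circ/\sqrt3\approx\pm51.96^\circ$. The data at $x=0$ are $\eta=\diag(-1,1,1)$ and $K_*=\sqrt3J$.

As in Moncrief's construction, we use analytic data. With $\wt=(1+|y|^2)^{1/2}$, let $A^s_{j,m}$ be the Banach space of functions on $\R^3$ with finite norm
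\[
\|f\|_{s,j,m}=\sum_\alpha\frac{s^{|\alpha|}}{\alpha!}\,\big\|\wt^m\del^\alpha f\big\|_{C^{j,1/2}(\R^3)} .
\]
Let $X$ be the space of pairs $w=(f,k)$ of symmetric tensors with components in $A^s_{2,2}$ and $A^s_{1,2}$ respectively. Let $\mathcal C\subset X$ be the set of those $w$ for which the data
\[
\gamma_{ij}=\eta_{ij}+f_{ij},\qquad K_{ij}=(\eta K_*)_{ij}+k_{ij}
\]
satisfy the constraints \eqref{con}.

\begin{theorem}\label{vac}
If $s$ is large enough, there is a neighborhood $\mathcal U$ of $0$ in $\mathcal C$ which is a connected analytic Banach manifold and has the following properties.

\emph{(a)} Every $w\in\mathcal U$ is induced on $\{x=0\}$ by an analytic solution $g_w$ of $\Ric=-3g$ which belongs to the G\"odel class.

\emph{(b)} For all $w$ in an open dense subset of $\mathcal U$, the metric $g_w$ has no nonzero Killing field on any open set.

\emph{(c)} Let $N\ge2$. Every local solution of $\Ric=-3g$ whose $N$-jet at the origin is close enough to that of $g_0$ agrees there to order $N$, after a change of coordinates, with some $g_w$.
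\end{theorem}

Part (c) says that the family is locally as rich as the general solution near $g_0$. As we check in Section 5, this amounts to four free functions of three variables.

Our second result concerns G\"odel's own field equations,
\begin{equation}\label{dusteq}
G_{\mu\nu}-\tfrac12g_{\mu\nu}=\rho\,u_\mu u_\nu,\qquad g(u,u)=-1,
\end{equation}
in units for which his solution has $\rho=1$.

\begin{theorem}\label{dust}
There are smooth solutions of \eqref{dusteq} with $\rho>0$ which belong to the G\"odel class and admit no nonzero global Killing field. They can be chosen arbitrarily close to the G\"odel metric in $C^\infty_{\rm loc}$, with $\sup|\rho-1|$ arbitrarily small. Up to isometry they form an infinite dimensional family.
\end{theorem}

\section{Einstein's Equations and Sideways Evolution}

Evolution in a spacelike direction uses up analyticity, and it is normally carried out only for a short distance, as in Kichenassamy's construction near conformal infinity \cite{Kich}. Here we can go all the way, because $g_0$ has finite conformal width: $T=\int_0^\infty dx/a<\infty$. The same feature, with time in place of $x$, underlies Friedrich's proof of the stability of de Sitter space \cite{Friedrich}. We use a shrinking radius of analyticity, with a time-integrated norm of the kind used by Chemin \cite{Chemin}.

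\begin{lemma}\label{exist}
If $s$ is large and $w\in\mathcal C$ is small, then $w$ is induced by an analytic solution $g_w=dx^2+a^2h$ of $\Ric=-3g$ on $\R^4$, and
\begin{equation}\label{close}
|h-S|+|\del_x(h-S)|+|\del_yh|\le\eps\wt^{-2}
\end{equation}
with $\eps=C\|w\|_X$. Moreover $g_w\to g_0$ in $C^\infty_{\rm loc}$ as $w\to0$.
\end{lemma}

\begin{proof}
We treat $x\ge0$; the case $x\le0$ is the same after reversing $x$. Put $d\tau=dx/a$, so that $0\le\tau<T$. Put also $P=a(K-HI)$ and $Q_i=\del_ih$. Then \eqref{evol} becomes
\begin{gather*}
\del_\tau h=2hP,\qquad \del_\tau Q_i=2Q_iP+2h\,\del_iP,\\
\del_\tau P+aH\big(2P+(\tr P)I\big)=h^{-1}\Ric(h)-(\tr P)P .
\end{gather*}
Here $\Ric(h)$ is a sum of terms linear in $\del Q$ and terms quadratic in $Q$, with coefficients rational in $h$. The reference solution has $P=\sqrt3a^{-2}J$, which is bounded. So $U=(h-S,\,Q,\,P-\sqrt3a^{-2}J)$ satisfies a system
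\begin{equation}\label{sys}
\del_\tau U+D(\tau)U=F(U):=A^i(\tau,U)\del_iU+B(\tau,U)U,
\end{equation}
in which $A^i$ and $B$ are holomorphic in $U$ on a fixed ball, with bounds uniform in $\tau$.

The coefficient $D$ is unbounded, but it has a good sign. Its propagator $\Pi(\tau,\tau')$ multiplies the trace-free and trace parts of the last entry of $U$ by the second and fifth powers of $a(\tau')/a(\tau)$, and it fixes the other entries. Hence $|\Pi(\tau,\tau')|\le1$ for $\tau'\le\tau$.

Write $\|\cdot\|_r=\|\cdot\|_{r,0,2}$ and $\|\del U\|_r=\sum_i\|\del_iU\|_r$. Note that $\|\del U\|_r=\frac{d}{dr}\|U\|_r$. By the Leibniz rule, $\|f_1f_2\|_r\le c\|f_1\|_r\|f_2\|_r$ with $c$ independent of $r$. Expanding $A^i$ and $B$ in power series, we find $C_0$ and $\delta_0\le1$, independent of $r$ and $\tau$, such that
\begin{equation}\label{lip}
\|F(U)-F(\tilde U)\|_r\le C_0\big(\|U-\tilde U\|_r+\|\del(U-\tilde U)\|_r+\|U-\tilde U\|_r\|\del\tilde U\|_r\big)
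\end{equation}
whenever $\|U\|_r,\|\tilde U\|_r\le\delta_0$.

Set $M=8C_0$ and $r(\tau)=1+M(T-\tau)$, and require $s\ge r(0)$. We work with functions all of whose $y$-derivatives are continuous in $\tau$ in the weighted H\"older norm, and we give them the complete norm
\[
[U]=\sup_\tau e^{-M\tau}\|U\|_{r(\tau)}+M\int_0^Te^{-M\tau}\big(\|U\|_{r(\tau)}+\|\del U\|_{r(\tau)}\big)d\tau .
\]
Let $U_0$ be the initial value determined by $w$, so that $\|U_0\|_s\le C\|w\|_X$. Define
\[
\mathcal TU(\tau)=\Pi(\tau,0)U_0+\int_0^\tau\Pi(\tau,\tau')F(U(\tau'))\,d\tau'.
\]
In the weighted H\"older norm, $\|\del^\alpha\mathcal TU(\tau)\|\le\|\del^\alpha U_0\|+\int_0^\tau\|\del^\alpha F\|$. In the two terms of $[\,\cdot\,]$ this derivative carries the weights $c_\alpha=e^{-M\tau}r^{|\alpha|}/\alpha!$ and $-c_\alpha'$ respectively. Since $c_\alpha$ decreases, Fubini's theorem gives
\[
[\mathcal TU]\le2\|U_0\|_s+2\int_0^Te^{-M\tau}\|F(U)\|_{r(\tau)}\,d\tau .
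\]
The same estimate holds for differences, without the first term. On the ball $[U]\le\delta_0e^{-MT}$, inequality \eqref{lip} then gives
\[
[\mathcal TU-\mathcal T\tilde U]\le\frac{2C_0}{M}\big(1+e^{MT}[\tilde U]\big)[U-\tilde U]\le\tfrac12[U-\tilde U].
\]
Since $F(0)=0$, for small $w$ there is a fixed point with $[U]\le4\|U_0\|_s$. In particular $\sup_\tau\|U\|_1\le C\|w\|_X$.

Uniqueness in the Cauchy-Kovalevskaya theorem holds among solutions which are $C^1$ in $\tau$ and holomorphic in $y$ \cite{Nishida}. So $U$ agrees near each point with the analytic solution of \eqref{sys} having the same data on that slice. It is therefore analytic on $\R^4$, including at $x=0$.

Because $w$ satisfies the constraints, the classical analytic existence theorem for Einstein's equations gives a solution $dx^2+\gamma$ near the origin with these data. It too solves \eqref{sys}, so it agrees with ours. The identities $h=h^T$, $Q=\del_yh$ and $\Ric(g_w)=-3g_w$ thus hold near the origin, and by analytic continuation they hold everywhere.

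Finally, \eqref{close} follows from the bound on $U$ and from $\del_xh=2hP/a$. That bound controls all $y$-derivatives, and the equations then control all derivatives on compact sets.
\end{proof}

\section{Causality and Geodesic Completeness}

We now show that for small $\eps$, every metric $g=dx^2+a^2h$ satisfying \eqref{close} belongs to the G\"odel class. Together with Lemma \ref{exist}, this proves Theorem \ref{vac}(a). We orient time by the vector field $n$, and we write $e(\psi)=(\cos\psi,\sin\psi,0)^T$.

\begin{lemma}
For small $\eps$, the metric $g$ is totally vicious.
\end{lemma}

\begin{proof}
A vector in $\R^3$ is future timelike for $S$ when its Euclidean angle with $n$ is less than $45^\circ$. So for small $\eps$, the following constant vectors are future timelike for $g$ on an entire slice:
\[
e_1\pm\tfrac12e_2\ \text{ and }\ e_1\pm\tfrac12e_3\quad\text{on }\{\theta=0\},\qquad
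e(\pm92^\circ)\quad\text{on }\{\theta=\pm50^\circ\}.
\]
The sum of the last two is a negative multiple of $e_1$. Hence every vector in $\R^3$ is a combination of these six with nonnegative coefficients.

The fields $\pm\del_x+2n/a$ are future timelike as well. Following them, we can travel from any point to any desired value of $x$, visiting the three slices on the way. The resulting displacement in $y$ depends only on the values of $x$ traversed. By inserting straight segments along the six vectors, we can add any further displacement we wish.
\end{proof}

Completeness is more delicate. A light ray can be trapped between two values of $x$, and no conserved quantity stops the perturbation from blueshifting it without bound. We show that such a ray drifts away in $y$, and so meets only a finite total amount of the perturbation.

\begin{lemma}
For small $\eps$, the metric $g$ is geodesically complete.
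\end{lemma}

\begin{proof}
Let $G=h^{-1}$. Since $S^{-1}=S$, it satisfies \eqref{close} up to a constant factor. Along a geodesic with squared speed $\epsilon_0\in\{0,\pm1\}$, put $p=a^2h\dot y$. Then
\begin{gather*}
\dot y=a^{-2}Gp,\qquad \dot p_i=-\tfrac12a^{-2}\del_iG(p,p),\\
\ddot x=a^{-2}\big(HG-\tfrac12\del_xG\big)(p,p),\qquad \dot x^2+a^{-2}G(p,p)=\epsilon_0 .
\end{gather*}
With $v=|p|/a$, these give $|\dot x|+|\dot y|\le C(1+v)$ and $|\dot v|\le C(1+v)^2$.

Suppose the geodesic ends at a finite parameter value. Then $v$ is unbounded, and since $(1+v)^{-1}$ is Lipschitz, $v\to\infty$. As $a\ge1$, also $|p|\to\infty$. We restrict to a final segment on which $v^{-2}\le\eps$, and we show that $|p|$ is in fact bounded there.

Put $\omega=p/|p|$ and $\xi=\dot x/v$, and use the parameter $\sigma\ge0$ with $\dot\sigma=v/a$. The equations become
\begin{gather}
\frac{dy}{d\sigma}=G\omega,\qquad\frac{dx}{d\sigma}=a\xi,\qquad
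\frac{d\xi}{d\sigma}=-a\big(\tfrac12S'(\omega,\omega)+O(\eps)\big),\qquad \xi^2+S(\omega,\omega)=O(\eps),\label{geo}\\
\Big|\frac{d\omega}{d\sigma}\Big|+\Big|\frac{d\log|p|}{d\sigma}\Big|\le C\eps\wt^{-2}.\label{slow}
\end{gather}
Let $\delta\ge\eps$ be a small constant, and consider the largest interval starting at $0$ on which $|\omega-\omega(0)|\le\delta$. All implied constants below are independent of the geodesic.

Write $\omega(0)=r\,e(\psi)+\omega_3e_3$, allowing $r$ to have either sign, and put $\chi=2(\theta-\psi)$. We have
\[
S(\omega(0),\omega(0))=1-2r^2\cos^2(\theta-\psi)=\omega_3^2-r^2\cos\chi .
\]
The last relation in \eqref{geo} therefore gives
\begin{equation}\label{cone}
2r^2\cos^2(\theta-\psi)\ge1-O(\delta),\qquad 0\le\xi^2\le r^2\cos\chi+O(\delta).
\end{equation}
We are free to change $\psi$ by multiples of $180^\circ$. For small $\delta$, continuity then lets us assume that $|\theta-\psi|\le46^\circ$ on the whole interval.

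Since $S\omega(0)=-r\,e(\psi+\chi)+\omega_3e_3$, the linear functions $Y_1=-r\,e(\psi)\cdot y$ and $Y_2=-r\,e(\psi+90^\circ)\cdot y$ satisfy
\[
\frac{dY_1}{d\sigma}=r^2\cos\chi+O(\delta),\qquad \frac{dY_2}{d\sigma}=r^2\sin\chi+O(\delta).
\]
Also $S'(\omega(0),\omega(0))=2\theta'r^2\sin\chi$. So for a fixed smooth function $b(x)$ of compact support,
\[
\frac{d}{d\sigma}\Big(\frac{b\,\xi}{a\theta'}\Big)=-b\,r^2\sin\chi+O(\xi^2)+O(\delta).
\]

Thus $Y_1$ increases, except perhaps near the turning points $\chi=\pm90^\circ$. To deal with these, we choose $c=\pm1$ and $b$ with $|c-b|\le1$ and
\begin{equation}\label{turn}
(c-b)\sin\chi\ge\sin80^\circ\quad\text{whenever }40^\circ\le|\theta-\psi|\le46^\circ .
\end{equation}
Four fixed choices cover all values of $\psi$:
\begin{itemize}
\item If $\psi\ge15^\circ$, then $\theta-\psi<37^\circ$, so only $\chi<0$ occurs in \eqref{turn}. Take $c=-1$ and $b=0$.
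\item If $0\le\psi<15^\circ$, then \eqref{turn} concerns only $\theta\ge40^\circ$, where $\chi>0$, and $-46^\circ\le\theta\le-25^\circ$, where $\chi<0$. The second range is a compact interval of $x$. Take $c=1$ and $0\le b\le2$, with $b=2$ on that interval and $b=0$ for $x\ge0$.
\item If $\psi<0$, use $(-c,-b(-x))$, where $(c,b)$ is the choice made for $-\psi$.
\end{itemize}

By \eqref{cone}, the term $O(\xi^2)$ above is at least $-C_1r^2\cos\chi-O(\delta)$, for a fixed $C_1$. Hence the function
\[
\mathcal F=(C_1+12)Y_1+cY_2+\frac{b\,\xi}{a\theta'}
\]
satisfies
\[
\frac{d\mathcal F}{d\sigma}\ge r^2\big(12\cos\chi+(c-b)\sin\chi\big)-O(\delta).
\]
If $|\chi|\le80^\circ$, the expression in parentheses is at least $12\cos80^\circ-1>1$. Otherwise it is at least $\sin80^\circ-O(\delta)$, by \eqref{cone} and \eqref{turn}. Since $r^2\ge\frac12-O(\delta)$, we can fix $\delta$ so that $d\mathcal F/d\sigma\ge\frac14$.

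Now $|\mathcal F|\le C\wt$, so over our interval
\[
\int\wt^{-2}d\sigma\le C'\int\frac{d\sigma}{1+\mathcal F^2}\le4\pi C' .
\]
By \eqref{slow}, both $\omega$ and $\log|p|$ change by at most $C''\eps$ there. If $C''\eps<\delta$, the interval is therefore the whole final segment, and $|p|$ is bounded on it. This is a contradiction.
\end{proof}

\section{Constraints, Degrees of Freedom, and Symmetry}

So far, nothing excludes the possibility that every $g_w$ is just $g_0$ in other coordinates. To go further we must solve the constraints. We first linearize them, and we then prove the remaining claims of Theorem \ref{vac} in turn.

Write $\Phi(w)=Lw+\mathcal N(w)$, with $L$ linear and $\mathcal N$ at least quadratic. Indices are now moved with $\eta$. The variation of $K^i{}_j$ is $\kappa=\eta^{-1}(k-fK_*)$. Put
\[
\Psi=\kappa+\tfrac12(\tr f)K_*-\big(\tr\kappa+\tfrac12K_*^{il}f_{il}\big)I .
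\]
Using $\tr K_*=0$ and $\tr K_*^2=-6$, we find
\begin{equation}\label{L}
L_0w=\del^i\del^jf_{ij}-\del^i\del_i\tr f+6\tr f+2\tr(K_*\Psi),\qquad L_jw=\del_i\Psi^i{}_j .
\end{equation}
We use two kinds of variation.

i) If $f=0$, then $\Psi^{ij}$ can be any symmetric tensor, with $\kappa=\Psi-\frac12(\tr\Psi)I$.

ii) If $f=\phi E$, where $E$ is a constant matrix with $E$ and $EK_*$ both symmetric, we take $\kappa=-\frac12(\tr f)K_*-\frac14(K_*^{il}f_{il})I$. Then $k=\eta\kappa+fK_*$ is symmetric and $\Psi=0$, so $L_jw=0$. For the three choices
\[
E_1=\diag(-1,1,-1),\qquad E_2=\diag(0,0,1),\qquad E_3=e_1e_2^T+e_2e_1^T,
\]
the operator $L_0$ multiplies $\phi=e^{i\zeta\cdot y}$ by, respectively,
\[
m_1=2\zeta_3^2+6,\qquad m_2=\zeta_2^2-\zeta_1^2+6,\qquad m_3=2\zeta_1\zeta_2 .
\]
For real $\zeta$, the polynomial $m=m_1^2+m_2^2+m_3^2$ is positive, and its leading part $4\zeta_3^4+(\zeta_1^2+\zeta_2^2)^2$ is elliptic.

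\begin{lemma}
Near $0$, the set $\mathcal C$ is an analytic Banach manifold with tangent space $\ker L\subset X$.
\end{lemma}

\begin{proof}
Let $Y=(A^s_{0,4})^4$. We construct a bounded map $\mathcal B:Y\to X$ with $L\mathcal B=I$. Given $(F_0,F_j)\in Y$, let $V^j=\Delta^{-1}F^j$ be the Euclidean Newtonian potential. Let $w_1$ be the variation of type i) with
\[
\Psi^{ij}=\del_iV^j+\del_jV^i-\delta^{ij}\del_lV^l .
\]
Then $L_jw_1=F_j$. Add to $w_1$ the three variations of type ii) obtained by applying the Fourier multipliers $m_l/m$ to $F_0-L_0w_1$. The sum $\mathcal BF$ satisfies $L\mathcal BF=F$.

Both steps commute with derivatives, so it suffices to bound them in the weighted H\"older norms. The first gains one derivative and takes decay $\wt^{-4}$ to decay $\wt^{-2}$. This follows from interior Schauder estimates and the bound
\[
\int|y-y'|^{-2}\langle y'\rangle^{-4}dy'\le C\wt^{-2}.
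\]
The second, conjugated by $\wt^2$, is a pseudodifferential operator of order $-2$. It therefore maps $C^{0,1/2}$ to $C^{2,1/2}$ \cite[Ch.~VI]{Stein}.

Each term of $\mathcal N$ contains at least two decaying factors, so $\mathcal N:X\to Y$ is analytic near $0$. Following Kuranishi's device, set $\Gamma(w)=w+\mathcal B\mathcal N(w)$. This is a local analytic diffeomorphism of $X$, with derivative $I$ at $0$, and $\Phi=L\Gamma$. Hence $\mathcal C=\Gamma^{-1}(\ker L)$ near $0$.
\end{proof}

We take $\mathcal U$ to be the preimage under $\Gamma$ of a small ball in $\ker L$.

\begin{proof}[Proof of Theorem \ref{vac}(c)]
By the jet of a data set we mean the $N$-jet of $\gamma$ and the $(N-1)$-jet of $K$ at the origin. Through \eqref{evol}, it determines the $N$-jet of the spacetime metric in Gaussian coordinates. Let $\mathcal V_N$ be the set of jets which satisfy the constraints to order $N-2$. It suffices to show that the jets of $\mathcal U$ fill a neighborhood of the reference jet in $\mathcal V_N$.

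Consider the $4\times12$ symbol $L(\zeta)$. For complex $\zeta\ne0$, the map $\Psi\mapsto\zeta_i\Psi^{ij}$ on symmetric tensors is onto. The polynomials $m_1,m_2,m_3$ have finitely many common zeros, none of them real. So $L(\zeta)$ has rank four outside a finite subset of $\mathbb C^3$, whose only real point is $0$. In particular, no nonzero polynomial row $\mu=(\mu_0,\mu_j)$ satisfies $\mu L=0$. The linearized equations defining $\mathcal V_N$ are thus independent, and $\mathcal V_N$ is a manifold near the reference jet.

We claim that the jets of $\ker L$ fill its tangent space. A linear functional on jets is given by a polynomial row $q(\zeta)=(q_f,q_k)$, with $\deg q_f\le N$ and $\deg q_k\le N-1$. Suppose it vanishes on $\ker L$. The complexification of $\ker L$ contains the inverse Fourier transform of every smooth compactly supported section of the bundle $\ker L(\zeta)$ over $\R^3\setminus0$. Hence $q(\zeta)$ annihilates $\ker L(\zeta)$ for real $\zeta\neq0$.

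It follows that all $5\times5$ minors of the matrix formed from $L$ and $q$ vanish identically. So $q=\mu L$, with $\mu$ rational and regular outside a finite subset of $\mathbb C^3$. Such a rational function is a polynomial.

Let $d_0=\deg\mu_0$ and $d_1=\max_j\deg\mu_j$. If $d_1\ge d_0$, the surjectivity of $\Psi\mapsto\zeta_i\Psi^{ij}$ shows that $\deg q_k=d_1+1$. If $d_0>d_1$, the second-order terms in \eqref{L} show that $\deg q_f=d_0+2$. In both cases $\deg\mu\le N-2$. Thus $q$ is a combination of the linearized equations defining $\mathcal V_N$, which proves the claim.

The jet map $\mathcal U\to\mathcal V_N$ is therefore a submersion at $0$, and its image contains a neighborhood of the reference jet.
\end{proof}

We can now count solutions. We have
\[
\dim\mathcal V_N=6\binom{N+3}3+6\binom{N+2}3-4\binom{N+1}3 .
\]
The jets which arise from a single spacetime are determined by $(N+1)$-jets of maps from $\R^3$ into it, and these have $4\binom{N+4}3$ parameters. The difference is $4\cdot N^3/6+O(N^2)$, which is the number of Taylor coefficients of four functions of three variables.

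To prove part (b), we use a strategy like that of Beig, Chru\'sciel and Schoen \cite{BCS}. We express the absence of Killing fields as a rank condition, and then find one metric which satisfies it.

\begin{proof}[Proof of Theorem \ref{vac}(b)]
We use Nomizu's theorems \cite{Nomizu}, whose proofs do not depend on the signature. For an analytic metric on a simply connected manifold, every Killing field on a connected open set extends globally. Moreover, Killing fields $\xi$ correspond exactly to those values of $(\xi,\nabla\xi)$ at one point, with $\nabla\xi$ antisymmetric, which solve the linear equations $\mathcal L_\xi\nabla^j\mathrm{Riem}=0$ there for all $j\ge0$.

So $g_w$ has no local Killing field exactly when some $10\times10$ minor of this system at the origin is nonzero. Each minor is an analytic function on the connected manifold $\mathcal U$. It is therefore enough to find one $w$ with no Killing field.

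First we find the Killing fields of $g_0$. The square of its Weyl tensor is the nonconstant function $48a^{-6}(2a^{-6}-1)$. So a Killing field annihilates $x$ and commutes with $\del_x=\nabla x$. It is then a field on $\R^3$ which is Killing for every $S(x)$. Hence it is affine, and its linear part preserves each of $(dy^3)^2$, $(dy^1)^2-(dy^2)^2$ and $dy^1dy^2$. This forces the linear part to vanish, so the field is a translation.

Next let $\phi=e^{-|y|^2}$, and take the variation of type i) whose nonzero components are
\[
\Psi^{11}=-\del_3^2\phi,\qquad\Psi^{13}=\Psi^{31}=\del_1\del_3\phi,\qquad\Psi^{33}=-\del_1^2\phi .
\]
By \eqref{L} it lies in $\ker L$. Let $w_t$ be a curve in $\mathcal U$ tangent to it at $w_0=0$, and let $\mathcal P_t={}^*\!R_{abcd}R^{abcd}$ be the Pontryagin scalar of $g_{w_t}$. Reflections in $y^3$ show that $\mathcal P_0=0$.

On $\{x=0\}$, the only nonzero curvature components of $g_0$, up to symmetries, are $R_{12}{}^{12}=R_{x3}{}^{x3}=-3$, and the metric is unchanged to first order. So on this slice $\dot{\mathcal P}=\del_t\mathcal P_t|_{t=0}$ is a nonzero constant times the variation of $R_{x312}$. By the Codazzi equation, this variation is
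\[
\pm(\del_1k_{23}-\del_2k_{13})=\pm\del_1\del_2\del_3\phi .
\]

Suppose that every $g_{w_t}$ has a Killing field $\xi_t\neq0$. Normalize $(\xi_t,\nabla\xi_t)$ to have Euclidean length one at the origin. By Killing transport and Lemma \ref{exist}, a sequence of these fields converges in $C^1_{\rm loc}$, as $t\to0$, to a nonzero translation $\xi_0$. Divide the identity $\xi_t\mathcal P_t=0$ by $t$ and let $t\to0$ on the slice $\{x=0\}$, where all jets of the metric are smooth in $t$. We obtain $\xi_0(\del_1\del_2\del_3\phi)=0$. This is impossible, since $\del_1\del_2\del_3\phi$ is nonzero and tends to zero at infinity.
\end{proof}

\section{Dust and the G\"odel Universe}

We now prove Theorem \ref{dust}. The idea is to separate pieces of the G\"odel universe by smooth walls of shearing dust.\footnote{The presence of free functions in stationary dust solutions goes back at least to Winicour \cite{Winicour}.} Each wall has three Killing fields, but no Killing field can pass through all the walls. In this section $y$ denotes a single coordinate.

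The G\"odel spacetime is fibered over the hyperbolic plane $\mathbb H^2$. In Fermi coordinates $(x,y)$ about any geodesic of $\mathbb H^2$, its metric is
\begin{equation}\label{godel}
dx^2-(dt+\sqrt2\sinh x\,dy)^2+\cosh^2x\,dy^2+dz^2,\qquad u=\del_t .
\end{equation}
Its Killing fields form a five dimensional space. They project to Killing fields of $\mathbb H^2$, and those which project to zero are the constant combinations of $\del_t$ and $\del_z$. We call these \emph{central}. For \eqref{godel},
\begin{equation}\label{KG}
K\del_t=\tanh x\,\del_t-\frac{\del_y}{\sqrt2\cosh x},\qquad K\del_y=\frac{\cosh x}{\sqrt2}\,\del_t,\qquad K\del_z=0 .
\end{equation}

Consider any metric $dx^2+\gamma(x)$ independent of $(t,y,z)$, with $u$ tangent to the slices. With $\Theta=\tr K$, equation \eqref{dusteq} reads
\begin{equation}\label{ode}
K'+\Theta K=-\rho\,u\otimes u^\flat-\tfrac12(\rho-1)I,\qquad \Delta_0:=\Theta^2-\tr K^2-1=0 .
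\end{equation}
The first equation implies $\Delta_0'=-2\Theta\Delta_0+2\rho\,\gamma(Ku,u)$. So the second is preserved as long as $\gamma(Ku,u)=0$.

Near the G\"odel values, $K$ has two non-real eigenvalues and one real eigenvalue $\lambda$, with a unit eigenvector $Z$ close to $\del_z$. Choose small functions $l,j\in C_c^\infty(0,1)$, and define $u$ and $\rho$ in terms of $(x,\gamma,K)$ by
\begin{equation}\label{control}
\gamma(u,u)=-1,\quad\gamma(Ku,u)=0,\quad\gamma(u,Z)=j,\qquad\rho=\frac{1-2l'-2\Theta l}{1+2j^2}.
\end{equation}
The first three conditions determine $u$ near $\del_t$ by the implicit function theorem, since $u$, $Ku$ and $Z$ are independent. Then \eqref{ode} and $\gamma'=2\gamma K$ form a system of ordinary differential equations. We solve it across $0\le x\le1$, starting from \eqref{godel} for $x\le0$.

Since $\lambda'=\gamma(Z,K'Z)$, we find $(\lambda-l)'=-\Theta(\lambda-l)$, and so $\lambda=l$. At $x=1$, the eigenvalues of $K$ are therefore $0$ and, by the constraint, the roots of $\mu^2-\Theta\mu+\frac12$. These are the eigenvalues of \eqref{KG} at the point $x_1$ with $\tanh x_1=\Theta(1)$. Matching normalized eigenvectors gives a real linear map of $\R^3$, close to the identity, which takes $(\gamma,K)(1)$ to the G\"odel data at $x_1$.

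Where $l$ and $j$ vanish, the system is autonomous and invariant under linear maps. So the solution continues smoothly to all $x\ge1$ as a copy of the G\"odel region $\{x\ge x_1\}$. We call the slab $0\le x\le1$ a \emph{wall}. On either side of it, $u$ and $Z$ are constant vectors in $\R^3$ which span the central Killing fields of that side. The next lemma shows that these two planes can differ.

\begin{lemma}\label{twist}
Fix a nonzero function $\varphi\ge0$ in $C^\infty_c(0,1)$, and let $\eps>0$ be small.

\emph{(A)} If $l=0$ and $j=\eps\varphi$, the vector $Z$ of the right side is not central on the left side.

\emph{(B)} If $l=\eps\varphi$ and $j=0$, then $\del_z$ is central on the right side, but $\del_t$ is not.
\end{lemma}

\begin{proof}
(A) Differentiating $KZ=0$ gives $KZ'=-K'Z=j\,\del_t+O(\eps^2)$. Since $Z'=O(\eps)$, we may replace $K$ here by \eqref{KG}. It follows that
\[
dy(Z(1))=\sqrt2\int_0^1\frac{j}{\cosh x}\,dx+O(\eps^2)\ne0 .
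\]

(B) By reflection symmetry in $z$, the vector $Z$ stays parallel to $\del_z$ and $u$ stays in the $(t,y)$-plane. Complete $u$ to an orthonormal basis $(u,e)$ of that plane, and put $k=\Theta-l$. With a suitable sign for $e$, the constraint and the trace of \eqref{ode} give
\[
Ku=-\Omega e,\qquad Ke=\Omega u+ke,\qquad \Omega=\sqrt{\tfrac12-lk},\qquad k'=1-\Theta k .
\]
Write $\nabla_xu=\nu e$. Differentiating $\gamma(Ku,u)=0$ gives $\nu=-(\rho+1)/(4\Omega)$.

Let $\del_t$ be proportional to $u\cosh\beta+e\sinh\beta$. We must show that $\beta(1)\neq0$. From $\nabla_x\del_t=K\del_t$ we obtain
\[
\beta'=\frac{1-l'-\Theta l}{2\Omega}-\Omega\cosh2\beta+\frac k2\sinh2\beta,\qquad\beta(0)=0 .
\]
Put $b=\sqrt2\beta$, which is $O(\eps)$. Expanding to second order,
\[
b'=-l'+k(b+l)-kll'-l^2+k^2l^2-b^2+O(\eps^3).
\]
In particular $b=-l+O(\eps^2)$. Using $k'=1-k^2+O(\eps)$, we find that $\hat b=b+l+\frac12kl^2$ satisfies
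\[
\hat b'=k\hat b-\tfrac32l^2+O(\eps^3).
\]
Since $k=\tanh x+O(\eps)$, it follows that
\[
\sqrt2\,\beta(1)=\hat b(1)=-\tfrac32\cosh1\int_0^1\frac{l^2}{\cosh x}\,dx+O(\eps^3)\ne0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{dust}]
By homogeneity, there is a number $d$ such that every point of the G\"odel spacetime lies on a closed timelike curve whose projection to $\mathbb H^2$ has diameter at most $d$. Put $D=2d+3$.

Start with a spacetime containing one wall. In the G\"odel region on its right, take the geodesic of $\mathbb H^2$ which meets the line $y=0$ orthogonally at distance $D$ from the wall. Use Fermi coordinates about this geodesic to replace the half-space beyond it by a second wall and its right side. Repeat this twice more.

The result is a smooth solution on $\R^4$ with walls $W_1,\dots,W_4$ and G\"odel regions $R_0,\dots,R_4$, where $R_i$ lies just to the right of $W_i$. We take $W_2$ of type (A) and $W_3$ of type (B). For $W_1$ and $W_4$ we take $l=0$ and arbitrary small $j\not\equiv0$.

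As the functions $l$ and $j$ tend to zero, the metric tends to G\"odel's in $C^\infty_{\rm loc}$, and $\rho\to1$ uniformly. The density $(1+2j^2)^{-1}$, as a function of proper distance across $W_1$, is determined by the geometry. So the family is infinite dimensional up to isometry.

\emph{There is no global Killing field.} Let $\xi$ be one. In each wall, $\rho$ is a nonconstant function of $x$ and $\xi\rho=0$, so $\xi$ is tangent to some slice. Since $g(\xi,\del_x)$ is constant along the $x$-lines, $\xi$ is tangent to all the slices in and near the wall.

In each of $R_1$, $R_2$ and $R_3$, the field $\xi$ is the restriction of a G\"odel Killing field. Its projection to $\mathbb H^2$ preserves the distance to each of two distinct geodesics, and hence vanishes. So $\xi$ is central in all three regions.

Write $\xi=c_1u+c_2Z$ in $R_2$. A Killing field is determined by its values on an open set, so $\xi$ continues across $W_2$ and across $W_3$ as a constant vector in the coordinates of each. Lemma \ref{twist}(B) gives $c_1=0$, and Lemma \ref{twist}(A) then gives $c_2=0$.

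\emph{The spacetime is totally vicious.} A point at distance greater than $d$ from all the walls lies on a closed timelike curve inside a G\"odel region. Any other point can be translated, in the coordinates of the nearest wall, to the compact segment $\{t=y=z=0,\ -d\le x\le d+1\}$. The points of this segment lie on a compact family of closed curves in the slab $-2d\le x\le2d+1$ which are timelike for \eqref{godel}. These curves stay timelike if the wall is weak enough.

\emph{The spacetime is complete.} Each point has a neighborhood of fixed size which is modeled either on the G\"odel spacetime or on one of four translation-invariant slabs. Hence the Riemannian metric $g+2u^\flat\otimes u^\flat$ is complete, and $\nabla u$ is bounded with respect to it.

Along a geodesic $c$ with $|g(\dot c,\dot c)|\le1$, the energy $E=-g(u,\dot c)$ therefore obeys $|\dot E|\le C(1+E^2)$. If $c$ ends at a finite parameter value, then $E$ is unbounded, and so $|E|\to\infty$. Restrict to a final segment with $|E|\ge3$.

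In a G\"odel region $E$ is constant. The projection of $c$ to $\mathbb H^2$ has constant speed $v\le\sqrt{E^2+1}$ and, unless it is a point, geodesic curvature
\[
\sqrt2\,|E|/v\ge3/\sqrt5>\coth1 .
\]
It thus lies on a circle of radius less than $1$, and cannot cross a region of width $D$. So the final segment meets at most one wall, and it stays in that wall and the two adjacent regions.

There the three momenta conjugate to the wall coordinates $t,y,z$ are conserved. They bound $E$ inside the wall, and $E$ is constant on each excursion outside it. This contradicts $|E|\to\infty$.
\end{proof}

\section{Conclusion}

We have established two facts about the G\"odel class: 1) It contains an open family of vacuum solutions with the full local freedom of the gravitational field, and most of these have no local Killing field. 2) It contains dust solutions with no global Killing field which are as close as one likes to the G\"odel universe.

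Both facts have limits. We need a negative cosmological constant, as G\"odel did. The openness in Theorem \ref{vac} refers to analytic data which decay along a timelike hypersurface, and we make no claim for data which are merely smooth. The solutions of Theorem \ref{dust} still have local Killing fields, and we do not know whether these can be removed near the G\"odel metric.

How do these facts bear on the view, which Isenberg \cite{Isenberg} finds the most practical, that acausal solutions can be set aside? One might offer any of three reasons for doing so:

\noindent A) Complete acausal solutions on $\R^4$ are accidents of symmetry.\\
B) Strong Cosmic Censorship will show that they are exceptional.\\
C) They do not describe the universe we observe.

Our theorems show that reason A is false. This separates the G\"odel class sharply from the Taub-NUT class, where a symmetry really is forced. Reason B does not reach these solutions. Censorship concerns the developments of data on achronal spacelike hypersurfaces, and a totally vicious spacetime contains no such hypersurface.

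Reason C is untouched. It is, however, an appeal to observation or to an added principle of selection. Einstein's equations themselves admit large families of complete, asymmetric universes in which every event lies in its own past.

\end{document}
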